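\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Sol{\mathcal{S}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\title{Stochastic control operators with only three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Dirichlet spectrum of Pucci's operator can be finite. For every ellipticity ratio greater than one and sufficiently close to it, there is a bounded simply connected plane domain, smooth except at one point, in which the operator has exactly three eigenvalues. The same construction gives domains in every dimension $n\ge2$ in which the Fu\v{c}\'ik spectrum of the Laplacian meets a ray in exactly three points. We also prove that Pucci's operator has a sign-changing eigenfunction in every smooth domain with a hyperplane of symmetry.
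\end{abstract}

\section{Introduction}

We study the eigenvalue problem
\begin{equation}\label{eig}
F(D^2u)+\mu u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $F(M)=\sup_{A\in\mathcal A}\tr(AM)$ is the Hamilton--Jacobi--Bellman operator of a diffusion whose covariance is chosen by a controller. The basic example is Pucci's operator $\mathcal M^+_{\lambda,\Lambda}$, for which $\mathcal A=\{\lambda I\le A\le\Lambda I\}$. A real number $\mu$ is an \emph{eigenvalue} if \eqref{eig} has a nontrivial solution in $C^2(\Omega)\cap C(\overline\Omega)$. The eigenvalues are the values of $\mu$ for which the control equation
\begin{equation}\label{dir}
F(D^2u)+\mu u=g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has no a priori estimate.

The bottom of the spectrum is well understood. There are two principal half-eigenvalues $\lambda_1^+\le\lambda_1^-$, with a positive and a negative eigenfunction \cite{Lions,BEQ,QS,Arm}. Problem \eqref{dir} is uniquely solvable for $\mu<\lambda_1^+$. For $\lambda_1^+<\mu<\lambda_1^-$ it has no solution for some $g$ and several solutions for others \cite{Sir}. In this gap, Pasinato and Sirakov \cite{PS} recently obtained explicit a priori estimates and, for $\mu$ close to $\lambda_1^+$, an exact count of the solutions. Above $\lambda_1^-$, problem \eqref{dir} is solvable for all $g$ until the next eigenvalue is reached, if there is one \cite{Arm}.

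Any further theory thus depends on the rest of the spectrum. In intervals and balls, ODE methods give an unbounded sequence of eigenvalues \cite{BEQ,EFQ,II}. Symmetry properties of possible sign-changing eigenfunctions, and bounds for their eigenvalues, are studied in \cite{BLP}. To our knowledge, it has remained undecided whether Pucci's operator, like the Laplacian, has infinitely many eigenvalues in every bounded domain. We show that it does not, however close it is to the Laplacian.

\begin{theorem}\label{intro}
There is $\Lambda_0>1$ such that, whenever $1<\Lambda/\lambda\le\Lambda_0$, the operator $\mathcal M^+_{\lambda,\Lambda}$ has exactly three eigenvalues in some bounded simply connected domain $\Omega\subset\R^2$. The boundary of $\Omega$ is $C^\infty$ except at one point, and has an exterior ball at every point.
\end{theorem}

Replacing $u$ by $-u$ gives the same result for $\mathcal M^-_{\lambda,\Lambda}$.

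The proof turns the non-solvability studied in \cite{Sir,PS} into a device for removing eigenvalues. If $\mu$ lies between the half-eigenvalues of a small ball, the equation in that ball accepts no nontrivial nonnegative boundary data. Attaching the ball to a domain by an arbitrarily thin tube therefore destroys every eigenfunction with eigenvalue near $\mu$ that is positive near the tube. Each attached ball brings eigenvalues of its own, and the main task is to arrange that the balls also destroy one another's eigenvalues.

Thin tubes are a classical tool for prescribing linear spectra \cite{CdV,HSS} and for producing solutions of semilinear equations \cite{Dan88}. We also use a form of the anti-maximum principle \cite{CP,Arm}, and transversality with respect to the domain. The latter goes back to \cite{Uhl} in the linear case and was applied to jumping nonlinearities in \cite{Dan93}.

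\section{Main results and Examples}

We normalize $\lambda=1$, assume $\Lambda>1$, and consider two cases:
\begin{itemize}
\item[(P)] $n=2$ and $F=\mathcal M^+_{1,\Lambda}$;
\item[(J)] $n\ge2$ and $F(M)=\max\{\tr M,\Lambda\tr M\}$.
\end{itemize}
We write $F[u]=F(D^2u)$. A \emph{smooth domain} is a bounded connected open set of class $C^\infty$, and $\nu$ is its interior normal. The space $C_0(W)$ consists of the continuous functions on $\overline W$ that vanish on $\partial W$.

\begin{theorem}\label{main}
Assume (P) or (J). There is $\Lambda_0=\Lambda_0(n)>1$ such that for each $\Lambda\in(1,\Lambda_0]$ there is a bounded domain $\Omega\subset\R^n$ with the following properties.
\begin{enumerate}
\item $\Omega$ is homeomorphic to a ball. Its boundary is $C^\infty$ except at one point, and has an exterior ball at every point.
\item Problem \eqref{eig} has exactly three eigenvalues $\mu_1<\mu_2<\mu_3$. The eigenfunctions are unique up to a positive factor, and are respectively positive, negative and sign-changing.
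\item For every other $\mu\in\R$ and every $p>n$, the solutions $u\in W^{2,p}_{\rm loc}(\Omega)\cap C_0(\Omega)$ of \eqref{dir} satisfy $\|u\|_\infty\le C\|g\|_{L^p(\Omega)}$, with $C$ independent of $u$ and $g$.
\end{enumerate}
Moreover, for every $R>1$ there is a smooth domain whose three lowest eigenvalues $\mu_1<\mu_2<\mu_3$ are its only eigenvalues in $(-\infty,R\mu_3]$.
\end{theorem}

For nonlinear operators, discreteness of the spectrum cannot be taken for granted. The construction relies on the following substitute.

\begin{theorem}\label{generic}
Assume (P) or (J), with any $\Lambda>1$. Let $D$ be a smooth domain, $U$ an open set meeting $\partial D$, and $\bar\mu>0$. There are arbitrarily small $V\in C_c^\infty(U;\R^n)$ such that $(\mathrm{id}+V)(D)$ has only finitely many eigenfunctions with $\mu\le\bar\mu$, up to positive factors.
\end{theorem}

In the opposite direction, a single mirror symmetry forces a third eigenvalue.

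\begin{theorem}\label{mirror}
Let $F=\mathcal M^+_{1,\Lambda}$, with any $n\ge2$ and $\Lambda>1$. Let $D$ be a smooth domain symmetric about $\{x_1=0\}$, and $D^+=D\cap\{x_1>0\}$. Then $D$ has a sign-changing eigenfunction, with eigenvalue in $(\lambda_1^-(D),\lambda_1^-(D^+)]$.
\end{theorem}

In case (J), problem \eqref{eig} reads
\[
-\Delta u=\alpha u^+-\beta u^-,\qquad(\alpha,\beta)=(\mu,\mu/\Lambda).
\]
The pairs $(\alpha,\beta)$ that admit a nontrivial solution form the Fu\v{c}\'ik spectrum, which governs problems of Ambrosetti--Prodi type \cite{Dan77}. It contains curves through all the points of the diagonal that correspond to eigenvalues of $-\Delta$ \cite{Sch}. By Theorem \ref{main}, a ray close to the diagonal may nevertheless meet it only three times. Three is the least possible number, since every such ray meets the two trivial lines and the first nontrivial curve \cite{dFG}.

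A two-dimensional model shows how eigenvalues disappear. Let $x,y$ stand for the amplitudes in two weakly coupled balls, and consider
\[
(\mu-b)x=-\eps y,\qquad(\mu-a^+)y^++(a^--\mu)y^-=-\eps x,\qquad a^+<b<a^-.
\]
For $\eps=0$ there is a solution with $\mu=b$, $x>0$, $y=0$. For $\eps>0$ there is none with $x>0$ and $\mu\in(a^+,a^-)$, because the left side of the second equation is nonnegative.

We comment on the hypotheses of Theorem \ref{main}. The bound on $\Lambda$ is used only in Lemma \ref{ball}. The restriction $n=2$ in (P) comes from unique continuation and from the proof of Theorem \ref{generic}. We do not know whether the whole spectrum can be finite in a smooth domain.

Section \ref{prel} collects known facts and two compactness lemmas. The theorems are proved in Section \ref{proofs}, and two auxiliary results in the Appendix.

\section{Preliminaries}\label{prel}

Set $F_*(M)=-F(-M)$, so that
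\begin{equation}\label{sub}
F_*(M-N)\le F(M)-F(N)\le F(M-N).
\end{equation}
Differential inequalities are understood in the viscosity sense. A \emph{solution} always means a solution of $F[u]+\mu u=0$, unless another equation is named. We use freely the Krylov--Safonov, $W^{2,p}$ and Evans--Krylov estimates, in the interior and at smooth parts of the boundary. We also use Hopf's lemma and the maximum principle in small domains; see \cite{CC,GT}.

Recall that $\lambda_1^\pm(D)$ is the supremum of the $\mu$ for which some $\psi$ satisfies $\pm\psi>0$ and $\pm(F[\psi]+\mu\psi)\le0$ in $D$.

\begin{theorem}[\cite{QS,Arm}]\label{principal}
Let $D$ be a smooth domain.
\begin{enumerate}
\item $\lambda_1^\pm$ are isolated eigenvalues, with eigenfunctions $\varphi_1^+>0>\varphi_1^-$. Every eigenfunction of one sign is a positive multiple of one of these.
\item If $\mu<\lambda_1^\pm$, $\pm(F[u]+\mu u)\ge0$ in $D$, and $\limsup(\pm u)\le0$ on $\partial D$, then $\pm u\le0$.
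\item If $\pm u>0$ and $\pm(F[u]+\mu u)\le0$ in $D$, then $\mu\le\lambda_1^\pm$. For the upper sign, equality forces $u$ to be a multiple of $\varphi_1^+$.
\end{enumerate}
\end{theorem}

Let $\ell_1$ be the first eigenvalue of $-\Delta$. Since $F(M)\ge\max\{\tr M,\Lambda\tr M\}$, we have $0<\lambda_1^+\le\ell_1<\Lambda\ell_1\le\lambda_1^-$.

Our domains $W$ will satisfy, for some $\theta>0$,
\begin{equation}\label{A}
|B_r(x)\setminus W|\ge\theta|B_r|\qquad(x\in\partial W,\ r>0).
\end{equation}
The boundary weak Harnack inequality \cite[Section 9.9]{GT} then gives the following estimate. Let $x_0\in\partial W$ and $r\le1$. If $F[v]\ge-K$ and $v\le K$ in $W\cap B_r(x_0)$, and $\limsup v\le0$ on $\partial W\cap B_r(x_0)$, then
\begin{equation}\label{holder}
v(x)\le CK(|x-x_0|/r)^\gamma\quad\text{in }W\cap B_r(x_0),
\end{equation}
with $C,\gamma>0$ depending only on $n,\Lambda,\theta$.

We also need a bound of Carleson type.
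\begin{itemize}
\item[(C)] Let $u\ge-1$ be a solution in a smooth domain $D$. Suppose that $u\le1$ at a given interior point, and that $u$ vanishes continuously on a relatively open set $\Gamma\subset\partial D$. Then $u$ is bounded on each compact subset of $D\cup\Gamma$ by a constant independent of $u$.
\end{itemize}
Indeed, Harnack chains applied to $u+1$ give $u\le C\dist(\cdot,\partial D)^{-m}$ for some $m$. Hence $\int(u^+)^q\le C$ for a small $q>0$, and the local maximum principle \cite[Theorem 9.26]{GT} applies.

In the plane we use the following classical result.

\begin{theorem}[\cite{BN}]\label{BN}
Let $v\in W^{2,2}_{\rm loc}$ solve $\tr(AD^2v)+b\cdot Dv+cv=0$ in a plane domain, where the coefficients are bounded and measurable and $A$ is uniformly elliptic. If $v$ vanishes on a set of positive measure, then $v\equiv0$. If $c=0$ and $v$ is not constant, the zeros of $Dv$ are isolated.
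\end{theorem}

Consequently, a nontrivial solution in a domain cannot vanish on an open set. In case (J) this follows instead from unique continuation for $\Delta+c(x)$. Extending by zero across the boundary, we obtain in both cases:
\begin{equation}\label{cauchy}
\text{for an eigenfunction of a smooth domain, $\{\partial_\nu u=0\}$ is nowhere dense in $\partial D$.}
\end{equation}

We now introduce solutions with a signed source at a boundary point. Let $D$ be a finite union of smooth domains with disjoint closures, and let $\zeta\in\partial D$. We denote by $\Sol^\pm(D,\zeta,\mu)$ the set of solutions $u\not\equiv0$ in $D$ such that
\[
u\in C(\overline D\setminus\{\zeta\}),\qquad u=0\ \text{ on }\partial D\setminus\{\zeta\},\qquad\liminf_{x\to\zeta}(\pm u)\ge0.
\]
Eigenfunctions belong to both sets.

Let $W_j$ be uniformly bounded domains satisfying \eqref{A} with the same $\theta$. We write $W_j\to D$ if there are diffeomorphisms $\Phi_j\to\mathrm{id}$ in $C^4$, a finite set $Z\subset\partial D$ and numbers $r_j\to0$ such that
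\[
\Phi_j(D)\subset W_j,\qquad|W_j\setminus\Phi_j(D)|\to0,\qquad\Phi_j(\partial D\setminus B_{r_j}(Z))\subset\partial W_j.
\]
Convergence of functions $u_j$ on $W_j$ means convergence of $u_j\circ\Phi_j$ in $C^1_{\rm loc}(\overline D\setminus Z)$. We pass to subsequences without further mention.

\begin{lemma}\label{compact}
Let $W_j\to D$, and let $u_j\not\equiv0$ be solutions in $W_j$ with $\mu_j\to\mu$. The ellipticity constants may also vary, with $\Lambda_j\to\Lambda\ge1$.
\begin{enumerate}
\item If the $u_j$ are eigenfunctions, then $u_j/\|u_j\|_\infty$ converges to an eigenfunction of $D$.
\item Suppose $\liminf(\pm u_j)\ge0$ on $\partial W_j$, and let $\zeta\in Z$. Suppose there are domains $W_j'$ satisfying \eqref{A} uniformly, with $\Phi_j(D)\subset W'_j\subset W_j$, that coincide with $\Phi_j(D)$ in a fixed neighborhood of $\zeta$. Suppose finally that $u_j$ vanishes continuously on $\partial W_j'\setminus B_{r_j}(\zeta)$. Then positive multiples of $u_j$ converge to an element of $\Sol^\pm(D,\zeta,\mu)$.
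\end{enumerate}
\end{lemma}

\begin{proof}
Given $c>0$, the points of $W_j$ at distance at least $c$ from $\partial W_j$ lie in a fixed compact subset of $D$ for large $j$. In part 1, by \eqref{holder}, the maximum of $|u_j|$ is attained at such a point. So the limit is nontrivial, and \eqref{holder} shows that it belongs to $C_0(D)$.

We prove part 2 for the upper sign; the other is identical. By \eqref{holder},
\begin{equation}\label{neg}
u_j^-\le C\|u_j^-\|_\infty\dist(\cdot,\partial W_j)^\gamma,
\end{equation}
so $u_j^-$ attains its maximum in a fixed compact subset of $D$. Fix a small $r$ such that $B_{2r}(\zeta)$ misses this set and $Z\setminus\{\zeta\}$. By unique continuation we can normalize $\sup_{W_j'\setminus B_r(\zeta)}|u_j|=1$. Then $u_j\ge-1$. By (C), for each $t>0$ the $u_j$ are eventually uniformly bounded in $W_j'\setminus B_t(\zeta)$. Hence $|u_j|\le C_t\dist(\cdot,\partial W_j')^\gamma$ in these sets. As in part 1, the limit is nontrivial and vanishes on $\partial D\setminus\{\zeta\}$. The condition at $\zeta$ follows from \eqref{neg}.
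\end{proof}

Suppose the components of $D$, which we call \emph{pieces}, are joined into a tree by disjoint segments. We assume that the segments meet $\overline D$ only at their endpoints, and transversally. Let $D^\eps\supset D$ be the smooth domain obtained by thickening the segments to tubes of radius $\eps$ and rounding the corners at scale $\eps$. Then $D^\eps\to D$ as $\eps\to0$, with $Z$ the set of endpoints. The next lemma says that a thin tube transmits signs.

\begin{lemma}\label{transmit}
Let one of the segments join $z\in\partial P$ to $\zeta\in\partial P'$, where $P,P'$ are pieces. Let $D'$ be the union of the pieces that remain connected to $P'$ when this segment is removed. Let $u_j$ be solutions in $D^{\eps_j}$, with $\eps_j\to0$ and $\mu_j\to\mu$. Assume they vanish continuously on the boundary, except possibly at one fixed point of $\partial P\setminus\{z\}$.

Suppose that, in a neighborhood of $z$ in $\overline P$, positive multiples of $u_j$ converge in $C^1_{\rm loc}$ away from $z$ to a function $u$. Suppose that $u$ is $C^1$ up to $z$ and $\pm\partial_\nu u(z)>0$. Then suitable positive multiples of $u_j$ converge on $D'$ to an element of $\Sol^\pm(D',\zeta,\mu)$.
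\end{lemma}

\begin{proof}
If $r_j\to0$ slowly enough, then $\pm u_j>0$ on $P\cap\partial B_{r_j}(z)$. Cut $D^{\eps_j}$ along this cap, and let $W_j$ be the part containing $D'$. Then $\pm u_j\ge0$ on $\partial W_j$, and $W_j\to D'$. Apply part 2 of Lemma \ref{compact}, with $W_j'$ the union of $D'$ and the tubes between its pieces.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We measure $\mu$ on a logarithmic scale adapted to the unit ball $B$. Put $\kappa=\lambda_1^-(B)/\lambda_1^+(B)>1$. We say that $\mu=\kappa^s\lambda_1^+(B)$ has \emph{level} $s$, and we write $\Sol^\pm(D,\zeta,s)$ for the corresponding sets. All eigenvalues are positive by the maximum principle, so each has a level. A \emph{ball of level $a$} is a ball of radius $\kappa^{-a/2}$. Its half-eigenvalues have levels $a$ and $a+1$. We call it \emph{active} at level $s$ if $a<s<a+1$.

The first lemma shows that an active ball rejects positive sources, and that a slightly larger ball turns a source of either sign into a solution with both signs near the boundary.

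\begin{lemma}\label{ball}
There is $\Lambda_0(n)>1$ such that the following holds in $B$ for $1<\Lambda\le\Lambda_0$. Let $\mu$ have level $s\le10$.
\begin{enumerate}
\item If $0<s<1$, $F[u]+\mu u\le0$, and $\liminf u\ge0$ on $\partial B$, then $u\equiv0$. In particular $\Sol^+(B,\zeta,s)=\varnothing$.
\item Let $\varphi\in\{\varphi_1^+,\varphi_1^-\}$, $c\in\R$ and $w\in C_0(B)$ satisfy
\begin{equation}\label{pair}
F_*[w]+\mu w\le c\varphi\le F[w]+\mu w.
\end{equation}
If $s\notin[0,1]$ and $c=0$, then $w=0$. If $s\in[0,1]$ and $w(0)=0$, then $w=0$ and $c=0$.
\item The only eigenfunctions of level at most $10$ are the positive multiples of $\varphi_1^\pm$.
\item There is $\rho=\rho(n,\Lambda)\in(0,1)$ such that, for $2\le s\le10$, $u\in\Sol^\pm(B,\zeta,s)$ and $z\in\partial B$,
\[
\pm\partial_\nu u(z)>0\ \text{ if }0<|z-\zeta|\le\rho,\qquad\mp\partial_\nu u(z)>0\ \text{ if }|z-\zeta|\ge1.
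\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Theorem \ref{principal}, $u\ge0$ and $u$ cannot be positive. The strong maximum principle gives $u\equiv0$.

2 and 3. If $s<0$ and $c=0$, both $w$ and $-w$ are subsolutions, so $w=0$. For $0\le s\le10$ and $\Lambda$ close to $1$, we claim that $(w,c)\ne(0,0)$ implies that $w$ has no zero in $B$. Both statements then follow from Theorem \ref{principal}.

To prove the claim, let $\Lambda_j\to1$ and normalize $\|w_j\|_\infty+|c_j|=\|\varphi_1^\pm\|_\infty=1$. By compactness $\lambda_1^\pm\to\ell_1$ and $\varphi_1^\pm\to\pm\phi$, where $\phi>0$ is the first eigenfunction of $-\Delta$. So $\kappa\to1$ and $\mu_j\to\ell_1$. By Krylov's boundary estimate for viscosity inequalities \cite{SS}, $w_j/\phi$ converges uniformly. The limit of $(w_j,c_j)$ satisfies $\Delta w+\ell_1w=\pm c\phi$. Thus $c=0$ and $w=\pm\phi$, which proves the claim.

4. Suppose the second inequality fails for some $u_j\in\Sol^+(B,\zeta,s_j)$ with $\Lambda_j\to1$. By Lemma \ref{compact}, after normalization $u_j$ converges to a nontrivial solution of $\Delta u+\ell_1u=0$ with $u^-\in C_0(B)$. Comparison with multiples of $1-|x|^2$ gives $u+C\phi>0$ for large $C$. By part 3 of Theorem \ref{principal}, applied to the Laplacian, $u=c\phi$ with $c\neq0$.

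If $c>0$, then for large $j$ we have $u_j>0$ outside a small neighborhood of $\zeta$, and hence in all of $B$ by the maximum principle in small domains. This contradicts $\mu_j>\lambda_1^+$. So $c<0$, and the inequality holds for large $j$ after all. For $\Sol^-$ we argue in the same way, using $\mu_j>\lambda_1^-$.

For the first inequality, fix $\Lambda$ and $u\in\Sol^+(B,\zeta,s)$. By part 3, $u$ is not an eigenfunction. So there are $t_j\to0$ for which $M_j=\max_{\overline B\cap\partial B_{t_j}(\zeta)}u$ is bounded below by a positive constant. The negative parts of $v_j(x)=u(\zeta+t_jx)/M_j$ tend to zero locally uniformly. By (C), $v_j$ converges in $C^1$ near the closed unit half-sphere. The limit is a nontrivial solution $v\ge0$ of $F[v]=0$ in a half-annulus, vanishing on its flat side. By Hopf's lemma, for some small $t=t_j$ we have $u>0$ on the cap $B\cap\partial B_t(\zeta)$ and $\partial_\nu u>0$ on its edge.

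All elements of $\bigcup_{2\le s\le10}\Sol^+(B,\zeta,s)$ close to $u$ are then positive on this cap. By the maximum principle in $B\cap B_t(\zeta)$ and Hopf's lemma, they have positive normal derivative for $0<|z-\zeta|<t$. By Lemma \ref{compact} this union is compact up to positive factors, so one radius $\rho$ serves for all its elements. The proof for $\Sol^-$ is the same.
\end{proof}

We next prove the generic finiteness of the spectrum.

\begin{proof}[Proof of Theorem \ref{generic}]
For a diffeomorphism $\Phi$ close to the identity, put $H_\Phi v=D^2(v\circ\Phi^{-1})\circ\Phi$. Let $\mathcal Z$ be the set of triples $(\Phi,\mu,v)$ such that
\[
F(H_\Phi v)+\mu v=0\ \text{ in }D,\qquad v|_{\partial D}=0,\qquad\textstyle\int v^2=1,\qquad\mu\le\bar\mu,
\]
with the topology of $C^4\times\R\times C^2(\overline D)$. Any sequence in $\mathcal Z$ with $\Phi_j\to\mathrm{id}$ has a convergent subsequence. Fix $(\mathrm{id},\mu,u)\in\mathcal Z$.

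\emph{Step 1. Linearization.} By Proposition \ref{null}, $A(x)=DF(D^2u(x))$ exists for a.e. $x$. Put
\[
Lw=\tr(AD^2w)+\mu w,\qquad X=W^{2,n}(D)\cap W^{1,n}_0(D).
\]
Every operator $\tr(\tilde AD^2\cdot)$ with measurable $\tilde A(x)\in\mathcal A$ is an isomorphism from $X$ onto $L^n(D)$, with uniform bounds. In case (J) this holds because $\tilde A$ is scalar. In case (P) it is the classical planar $W^{2,2}$ theory \cite{Tal}. So $L$ is Fredholm of index zero.

We also have $u\in W^{3,n}(D)$ and $L(\partial_iu)=0$. In case (J) this is clear because $\Delta u$ is Lipschitz. In case (P), apply the $W^{2,2}$ estimate to difference quotients along vector fields tangent to $\partial D$, and recover $u_{\nu\nu}$ from the equation. For a smooth vector field $V$, it follows that
\[
f_V:=\frac{d}{dt}\Big|_{t=0}\tr(AH_{\mathrm{id}+tV}u)=-L(V\cdot Du).
\]

\emph{Step 2. The functions $f_V$, for $V\in C_c^\infty(U;\R^n)$, span $L^n(D)$ modulo $L(X)$.} Let $m\in L^{n/(n-1)}(D)$ annihilate all these functions. By \eqref{cauchy}, there are a ball $U'\subset U$ centered on $\partial D$ and a direction $e$ such that $\partial_eu\ne0$ in $\overline{U'\cap D}$. Given $\eta\in C_c^\infty(U')$, approximate $\eta/\partial_eu$ in the algebra $W^{2,n}(D)$ by functions $\chi\in C_c^\infty(U')$, and take $V=\chi e$. This gives $\int_Dm\,L\eta=0$.

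Suppose $m$ also annihilates $L(X)$. Extend $m$ by zero and $A$ by $I$. Then $m$ solves the adjoint equation in $D\cup U'$, and Proposition \ref{adjoint} gives $m=0$. This proves Step 2.

Choose $V_1,\dots,V_K$ such that the $f_{V_i}$ form a basis modulo $L(X)$. The map
\[
(\tau,c,w)\mapsto Lw+cu+\textstyle\sum_i\tau_if_{V_i},\qquad\R^K\times\R\times X\to L^n(D),
\]
is onto and has index $K+1$. Its kernel contains $(0,0,u)$. So the subspace $\mathcal T$ of the kernel on which $\int uw=0$ has dimension $K$. Fix a bounded linear map $\pi:\R^K\times\R\times L^n(D)\to\R^K$ that is injective on $\mathcal T$.

\emph{Step 3. A local Lipschitz parametrization.} We claim that any two points $(\Phi,\mu',v)$ and $(\Phi+\sum\tau_iV_i,\mu'+c,v+w)$ of $\mathcal Z$, both close enough to $(\mathrm{id},\mu,u)$, satisfy
\begin{equation}\label{lip}
|\tau|+|c|+\|w\|_{L^n}\le C|\pi(\tau,c,w)|.
\end{equation}
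Otherwise, take a sequence of counterexamples, subtract the two equations, and divide by the left side of \eqref{lip}. By the mean value theorem we obtain linear equations with coefficients $A_j(x)\in\mathcal A$. These are subgradients of $F$ at matrices converging to $D^2u(x)$, so $A_j\to A$ a.e. The normalized differences $w_j$ are bounded in $X$ by the uniform estimate of Step 1. They converge weakly in $X$ and strongly in $L^n$. In the limit we obtain a nonzero element of $\mathcal T$ annihilated by $\pi$, a contradiction.

Now fix $\Phi$, and consider the points of $\mathcal Z$ in this neighborhood whose first component has the form $\Phi+\sum\tau_iV_i$. By \eqref{lip}, they are parametrized by a bounded subset of $\R^K$, on which $\tau$ is a Lipschitz function. By the area formula, almost every $\tau\in\R^K$ has finitely many preimages.

Finitely many such neighborhoods cover all points of $\mathcal Z$ with $\Phi$ close to the identity. Let $\mathcal V$ be the span of all the vector fields used for them. By Fubini's theorem, almost every small $V\in\mathcal V$ has the required property.
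\end{proof}

We turn to the construction of $\Omega$. Fix $\Lambda\in(1,\Lambda_0]$, and let $\rho$ be as in Lemma \ref{ball}. The domain will be a chain of shrinking copies of one \emph{block}, which we now describe.

Choose an integer $N\geq1$ and distinct points $\zeta_0,\zeta_1,\ldots\in\partial B\setminus\{\pm e_1\}$ such that:
\begin{itemize}
\item $|\zeta_0+e_1|\ge1$, and $|\zeta_{i+1}-\zeta_i|<\rho$ for all $i$;
\item any $N$ consecutive $\zeta_i$ come within distance $\rho$ of every point of $\partial B$.
\end{itemize}
A small perturbation of a periodic walk through a fine net has these properties. Put $h=1/(N+\frac12)$ and $\delta=h/2$.

The block consists of the \emph{hub} $B$ and of finitely many \emph{satellites} $Q_i$, one for each $i\ge0$ with $ih<8$. The satellite $Q_i$ is the ball of level $2+ih$ centered at $R_0\zeta_i$, and it is joined to $\zeta_i$ by a radial segment. We take $R_0$ so large that each closed satellite misses the hub, the other satellites, their segments and the $x_1$-axis.

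Let $\Sigma$ be the set of levels $\le9$ of eigenvalues of these balls. By Lemma \ref{ball}, its elements are $0$, $1$, and numbers of the form $2+ih$ or $3+ih$. Since $1/h$ is not an integer, \emph{each element of $\Sigma$ belongs to exactly one ball}.

At each level $s\in[3,9]$, at least $N$ consecutive satellites are active. So for every $\zeta\in\partial B$ one active satellite is attached within distance $\rho$ of $\zeta$, and another within distance $\rho$ of $-\zeta$. Part 4 of Lemma \ref{ball} gives the key property of the block.
\begin{itemize}
\item[($*$)] Let $s\in[3,9]$, and let $\zeta\in\partial B$ not be the point of attachment of an active satellite. Then every $v\in\Sol^\pm(B,\zeta,s)$ satisfies $\partial_\nu v(\zeta_i)>0$ for some active $Q_i$.
\end{itemize}

Block number $k\ge0$ is the image of this block under $x\mapsto c_k+\kappa^{-a_k/2}x$. Here $a_0=0$, and the numbers $a_k\in(5k-\frac12,5k+\frac12)$ will be chosen inductively. Note that $4<a_{k+1}-a_k<6$. We set $c_k=-R_1\kappa^{-5k/2}e_1$, with $R_1$ so large that the blocks lie in disjoint balls for all choices of the $a_k$. We denote the hub of block $k$ by $I_k$, and the images of $-e_1$ and $e_1$ by $y_k$ and $y_k'$.

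The domain $\Omega_k$ is obtained from $\Omega_{k-1}$ and block $k$ in three operations. First we join a point $z_{k-1}\in\partial I_{k-1}$, close to $y_{k-1}'$, to $y_k$ by a segment; this is omitted when $k=0$. Next we thicken all new segments to tubes. Finally we slightly deform the last satellite of block $k$, away from its tube. Thus $\Omega_{k-1}\subset\Omega_k$. We let $\eps_k$ be a bound for the radius of the new tubes and for the $C^4$ size of the deformation.

\begin{prop}\label{induction}
The construction can be carried out so that, for every $k\ge0$:
\begin{enumerate}
\item[(a)] $\Omega_k$ has no eigenvalue with level in $[2+\delta,a_k+9]$;
\item[(b)] $\Sol^\pm(\Omega_k,z_k,s)=\varnothing$ for $s\in a_{k+1}+\{0,1,2\}$;
\item[(c)] up to positive factors, $\Omega_k$ has finitely many eigenfunctions of level at most $a_{k+1}+9$. Each of them satisfies $\partial_\nu u(z_k)\ne0$, and its level is not in $a_{k+1}+\Sigma$.
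\end{enumerate}
Once the previous steps are completed, $\eps_k$ may be taken arbitrarily small.
\end{prop}

\begin{proof}
Assume (a)--(c) for $k-1$ if $k\ge1$. Let $D$ be the union of $\Omega_{k-1}$ (absent if $k=0$) and the balls of block $k$. It is a tree in which every other piece is joined to $I_k$. By (c), each level $s\le a_k+9$ is an eigenvalue level of at most one piece. We keep the notation $Q_i,\zeta_i$ for the satellites of block $k$ and their points of attachment.

\emph{Step 1. $D^\eps$ satisfies (a) for small $\eps$.} Otherwise there are eigenfunctions $u_j$ of $D^{\eps}$, along a sequence $\eps\to0$, whose levels converge to some $s\in[2+\delta,a_k+9]$. By Lemma \ref{compact}, after normalization they converge to an eigenfunction of one piece $P$. Its normal derivative does not vanish at the endpoints of the segments attached to $P$. This follows from (c) if $P=\Omega_{k-1}$, and from part 3 of Lemma \ref{ball} and Hopf's lemma otherwise.

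If $P=I_k$, then $k\ge1$ and $s\in a_k+\{0,1\}$. Lemma \ref{transmit} produces an element of $\Sol^\pm(\Omega_{k-1},z_{k-1},s)$, contradicting (b).

So $P\ne I_k$. Let $\zeta\in\partial I_k$ be the point to which $P$ is joined. By Lemma \ref{transmit}, positive multiples of $u_j$ converge to some $v\in\Sol^\pm(D\setminus P,\zeta,s)$. No piece of $D\setminus P$ has an eigenvalue of level $s$, so $v$ vanishes outside $I_k$. Hence $v\in\Sol^\pm(I_k,\zeta,s)$. There are three cases.
\begin{itemize}
\item \emph{$P=Q_0$ and $s=a_k+2$.} Then $k\ge1$, and $\partial_\nu v(y_k)\ne0$ by part 4 of Lemma \ref{ball}. Lemma \ref{transmit} again contradicts (b).
\item \emph{$P=Q_i$ and $s=a_k+2+ih$, with $i\ge1$.} The eigenfunction of $P$ is positive, so $v\in\Sol^+(I_k,\zeta_i,s)$ and $\partial_\nu v(\zeta_{i-1})>0$. Lemma \ref{transmit} produces a solution with a positive source in $Q_{i-1}$. This ball is active, contradicting part 1 of Lemma \ref{ball}.
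\item \emph{$P=Q_i$ and $s=a_k+3+ih$, or $P=\Omega_{k-1}$.} In both situations $s\ge a_k+3$; in the second, (a) gives $s>a_{k-1}+9>a_k+3$. By ($*$) and Lemma \ref{transmit}, we again obtain a solution with a positive source in an active ball, a contradiction.
\end{itemize}

\emph{Step 2.} Choose $a$ with $|a-5(k+1)|<\frac12$ such that no piece has an eigenvalue with level in $a+\{0,1,2\}$. We claim that $\Sol^\pm(D^\eps,y_k',s)=\varnothing$ for these three levels $s$ and small $\eps$. Otherwise Lemma \ref{compact} gives a limit $v\in\Sol^\pm(D,y_k',s)$, which vanishes outside $I_k$. Since $s-a_k\in(4,8)$, property ($*$) and Lemma \ref{transmit} give the same contradiction as before.

\emph{Step 3.} Fix a small $\eps$. By Lemma \ref{compact}, the conclusions of Steps 1 and 2 persist under small deformations of $D^\eps$ and small changes of $y_k'$ and $a$. By Theorem \ref{generic}, we can deform the last satellite so that the resulting domain $\Omega_k$ has finitely many eigenfunctions of level at most $a_k+15$. By \eqref{cauchy}, we can choose $z_k$ near $y_k'$ so that none of their normal derivatives vanishes at $z_k$. Finally we choose $a_{k+1}$ near $a$ so that $a_{k+1}+\Sigma$ misses their levels.
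\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega=\bigcup_k\Omega_k$. We always take $\eps_k$ small compared with the size of block $k$. The blocks are similar and shrink geometrically to the origin, so $\Omega$ and all the $\Omega_k$ satisfy \eqref{A} with one constant $\theta$. The boundary of $\Omega$ is smooth away from the origin, and $\Omega\subset\{x_1<0\}$. This gives part 1. We show that part 2 holds if the $\eps_k$ decrease fast enough.

We use the following compactness property. Let $k\ge-1$. Let $\Omega^j$ be a sequence of outcomes of the construction that share the same $\Omega_k$ (with $\Omega_{-1}=\varnothing$), and along which $\sup_{i>k}\eps_i\to0$. After a diagonal extraction, every ball of every later block converges. Let $w_j\in C_0(\Omega^j)$ satisfy
\[
|w_j|\le C,\qquad F[w_j]\ge-C,\qquad F_*[w_j]\le C,
\]
and extend $w_j$ by zero. By \eqref{holder} and the interior H\"older estimate, $w_j$ converges uniformly. The limit vanishes outside $\Omega_k$ and the open limit balls, since every other point is a limit of points outside $\Omega^j$.

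\emph{Step 1. No eigenvalue has level $s\ge2+\delta$.} For each $k\ge0$, given $\Omega_k$, there is $\eta_k>0$ with the following property: if $\eps_i\le\eta_k$ for all $i>k$, then $\Omega$ has no eigenvalue with level in $[2+\delta,a_k+3]$. Otherwise, compactness gives an eigenfunction with level in this interval, either of $\Omega_k$ or of a ball of level at least $a_k+4$. Both are impossible.

These conditions impose only finitely many restrictions on each $\eps_i$. So they can all be met, and Step 1 follows.

In the remaining steps we take $k=-1$, so that $\sup_{i\ge0}\eps_i\to0$ along $\Omega^j$. We show that, for large $j$, $\Omega^j$ has exactly three eigenvalues of level at most $2+\delta$. This adds one more upper bound on all the $\eps_i$. The limit balls are $I_0$, of level $0$, its satellite $Q_0$, of level $2$, and balls of level at least $2+2\delta$.

\emph{Step 2. There are at most three eigenfunctions.} Normalized eigenfunctions of level at most $2+\delta$ converge to a positive multiple of $\varphi_1^+(I_0)$, $\varphi_1^-(I_0)$ or $\varphi_1^+(Q_0)$, extended by zero. Suppose that two distinct eigenpairs $(\mu_j,u_j)$ and $(\mu_j',u_j')$ converge to the same limit $(\mu,\varphi)$, with $\varphi$ supported in the ball $P$. We normalize $u_j$ and $u_j'$ to have the same value at the center of $P$. Set
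\[
t_j=\|u_j-u_j'\|_\infty+|\mu_j-\mu_j'|,\qquad w_j=\frac{u_j-u_j'}{t_j},\qquad c_j'=\frac{\mu_j'-\mu_j}{t_j}.
\]
By \eqref{sub},
\[
F_*[w_j]+\mu_jw_j\le c_j'u_j'\le F[w_j]+\mu_jw_j.
\]
The limit $(w,c)$ of $(w_j,c_j')$ is nonzero. In $P$ it satisfies \eqref{pair}, and $w$ vanishes at the center. By part 2 of Lemma \ref{ball}, $c=0$ and $w=0$ in $P$. For every other limit ball, the level of $\mu$ minus the level of the ball is negative or equal to $2$. The same lemma gives $w=0$ there, a contradiction.

\emph{Step 3. There are at least three eigenvalues.} For $f\in C(\overline{\Omega^j})$, let $Tf\in C_0(\Omega^j)$ be the solution of $-F[u]=f$. The map $T$ is continuous and compact. If $\mu$ has level $s$ and is not an eigenvalue, let $d(s)$ be the Leray--Schauder degree of $u\mapsto u-T(\mu u)$ on a ball centered at $0$ in $C_0(\Omega^j)$.

Let $s\in\{-1,\frac32\}$. By compactness and part 2 of Lemma \ref{ball}, for large $j$ the inequalities \eqref{pair} with $c=0$ have only the zero solution in $C_0(\Omega^j)$. So we can deform $F$ linearly to the Laplacian without meeting an eigenvalue. Hence $d(s)=\pm1$.

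Let $s\in\{\frac12,2+\delta\}$. We claim that, for large $j$, the equation $F[u]+\mu u=-1$ has no solution in $C_0(\Omega^j)$. Otherwise, divide by $1+\|u\|_\infty$ and pass to the limit. We obtain $(u,c)\ne(0,0)$ with $c\ge0$ and $F[u]+\mu u=-c$ in each limit ball. One of these balls is active, so $c=0$ by part 1 of Lemma \ref{ball}. Then $u=0$, since $\mu$ is not an eigenvalue of any limit ball. This proves the claim, and a homotopy in the right-hand side gives $d(s)=0$.

Thus there is an eigenvalue with level in each of the intervals $(-1,\frac12)$, $(\frac12,\frac32)$ and $(\frac32,2+\delta)$.

\emph{Step 4. Conclusion.} The normalized principal eigenfunctions of $\Omega_k$ converge to a positive and a negative eigenfunction of $\Omega$. Since $I_0\subset\Omega$, a positive eigenfunction has level at most $0$, and a negative one has level at most $1$. So these are the first two eigenfunctions, and the third changes sign. This proves part 2.

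If part 3 failed, there would be solutions of \eqref{dir} with $\|u_j\|_\infty=1$ and $g_j\to0$ in $L^p$. The H\"older estimates also hold for right-hand sides in $L^p$, so $u_j$ would converge uniformly to an eigenfunction. This is impossible.

Finally, Steps 2 and 3 apply without change to the smooth domains $\Omega_k$, uniformly in $k$. Together with Proposition \ref{induction}(a), this proves the last assertion.
\end{proof}

Theorem \ref{intro} is case (P) of Theorem \ref{main}. We end with the symmetric case. The proof computes a degree just above $\lambda_1^-$, as in \cite{Arm}, but does so within a convex set of functions, by means of the fixed point index \cite{Amann}.

\begin{proof}[Proof of Theorem \ref{mirror}]
Let $\sigma$ be the reflection in $\{x_1=0\}$, and let
\[
\mathcal W=\{u\in C^1(\overline D)\cap C_0(D):\ u\ge u\circ\sigma\text{ in }D^+\}.
\]
Let $T$ be the solution operator of $-F$ in $D$. By \eqref{sub} and the maximum principle, $Tf\in\mathcal W$ whenever $f\ge f\circ\sigma$ in $D^+$. So, for $\mu>0$, the compact maps
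\[
K_\mu u=T(1+\mu u),\qquad G_\mu u=T(1-\mu u^-)
\]
send $\mathcal W$ into itself. By the \emph{total index} of such a map we mean its fixed point index, relative to $\mathcal W$, on a large ball.

Write $\lambda_1^-=\lambda_1^-(D)$. Suppose there is no eigenvalue in $(\lambda_1^-,\bar\mu]$, for some $\bar\mu>\lambda_1^-(D^+)$. Then the total index of $K_\mu$ is defined and constant on this interval. It does not change if the function $1$ is replaced by $x_1$. If $u\in\mathcal W$ solved $F[u]+\bar\mu u=-x_1$, then $w=u\circ\sigma-u\le0$ would satisfy $F[w]+\bar\mu w\ge2x_1$ in $D^+$. Then $w<0$ in $D^+$, contradicting $\bar\mu>\lambda_1^-(D^+)$. So the total index of $K_\mu$ is zero.

The total index of $G_\mu$ is also zero for $\mu>\lambda_1^-$. Indeed, a nontrivial solution of $F[u]=\mu u^-+c$ with $c\ge0$ would be negative, which Theorem \ref{principal} excludes. The case $c=0$ gives the a priori bound, and the case $c=1$ gives a homotopic map without fixed points.

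Next, let $u\in C_0(D)\cap W^{2,p}(D)$, $p>n$, satisfy $F[u]\le\lambda_1^-u^--c$ with $c\ge0$, and be negative somewhere. We claim that $c=0$ and that $u$ is a positive multiple of $\varphi_1^-$. Take the least $t>0$ with $u\ge t\varphi_1^-$. Then $F_*[u-t\varphi_1^-]\le-c$, so Hopf's lemma and the minimality of $t$ give $u=t\varphi_1^-$ and $c=0$.

Now let $u_j$ be fixed points of $K_{\mu_j}$ or of $G_{\mu_j}$, with $\mu_j\searrow\lambda_1^-$. If they are bounded, the claim shows that their $C^1$ limit is nonnegative. It then satisfies $F[u]\le-1$, so $u_j>0$ for large $j$. If they are unbounded, the limit of $u_j/\|u_j\|_\infty$ cannot be nonnegative, since $\lambda_1^+\notin\{0,\lambda_1^-\}$. By the claim it is a positive multiple of $\varphi_1^-$.

Hence, for $\mu$ close to $\lambda_1^-$, all fixed points lie in the interior of the positive cone or of the negative cone. On the negative cone, $K_\mu=G_\mu$. In the interior of the positive cone, $K_\mu$ has no fixed point because $\mu>\lambda_1^+$, while $G_\mu$ is constant and has index $1$. So the two total indices differ by one, a contradiction.

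The set of eigenvalues is closed and $\lambda_1^-$ is isolated, so there is an eigenvalue in $(\lambda_1^-,\lambda_1^-(D^+)]$. Its eigenfunctions change sign by Theorem \ref{principal}.
\end{proof}

\section{Appendix}

We prove the two facts used in the proof of Theorem \ref{generic}. We assume (P) or (J).

\begin{prop}\label{null}
If $u$ is an eigenfunction of a smooth domain, then $F$ is differentiable at $D^2u(x)$ for almost every $x$.
\end{prop}

\begin{proof}
By unique continuation, $u\ne0$ a.e. This settles case (J). In case (P), it suffices to show that $\{\det D^2u=0\}$ is a null set.

Difference quotients give $u\in W^{3,2}_{\rm loc}$. Choose a measurable subgradient $A(x)$ of $F$ at $D^2u(x)$. The function $y\mapsto\tr(A(x)D^2u(y))+\mu u(y)$ is nonpositive and vanishes at $y=x$. So its approximate gradient at $x$ is zero for a.e. $x$. That is, the derivatives $u_1$ and $u_2$ solve the same equation $\tr(AD^2v)+\mu v=0$.

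By the convexity of $F$, each pure second derivative satisfies $F_*[u_{\xi\xi}]\le-\mu u_{\xi\xi}$. It is therefore touched from below by a paraboloid at almost every point \cite[Lemma 7.8]{CC}. So, locally and outside a set of arbitrarily small measure, it coincides with a semiconvex function, and hence with a $C^2$ function \cite{Alb}.

Suppose $\{\det D^2u=0\}$ has positive measure. Then there are a set $E$ of positive measure on which $u\neq0$, a symmetric matrix field $g\in C^2$ and a constant $c>0$ such that
\[
g=D^2u,\qquad\det g=0,\qquad\tr g=-cu\qquad\text{on }E.
\]
An identity on $E$ between Sobolev functions can be differentiated a.e. on $E$. So $\partial_kg_{ij}=u_{ijk}$ is symmetric in its indices, and $\Delta g_{ij}=\partial_{ij}\tr g=-cg_{ij}$, a.e. on $E$.

At almost any point of $E$, rotate the coordinates so that $g_{11}=g_{12}=0\ne g_{22}$ there. From $D(\det g)=0$ we get $Dg_{11}=0$. Then
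\[
0=\Delta(\det g)=g_{22}\Delta g_{11}-2|Dg_{12}|^2=-2|Dg_{12}|^2.
\]
Hence $-cu_1=\partial_1g_{11}+\partial_2g_{12}=0$. In particular $u_2Du_1-u_1Du_2=0$ at this point. This identity is invariant under rotations, so it holds a.e. on $E$ in the original coordinates.

By Theorem \ref{BN}, $u_2\ne0$ a.e. Take a disc in which $u_2\ne0$ and which meets $E$ in a set of positive measure. There $u_1/u_2$ solves an equation without zero order term, and its gradient vanishes on a set of positive measure. By Theorem \ref{BN} it is constant. So a directional derivative of $u$ vanishes in the disc, and hence everywhere. This is impossible for an eigenfunction in a bounded domain.
\end{proof}

\begin{prop}\label{adjoint}
Let $L=\tr(AD^2\cdot)+\mu$, with $A(x)\in\mathcal A$ measurable in a domain $W$. Let $m\in L^{n/(n-1)}(W)$ satisfy $\int m\,L\eta=0$ for all $\eta\in C_c^\infty(W)$. If $m$ vanishes on a nonempty open set, then $m=0$.
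\end{prop}

\begin{proof}
In case (J) we have $A=aI$, and $am$ solves a Schr\"odinger equation with bounded potential. The result is then classical.

In case (P), it suffices to prove the statement in a neighborhood of each point, say the origin. In a small disc, solve $L\psi_i=0$, $i=0,1,2$, with boundary values $1,x_1,x_2$. By the planar $C^{1,\alpha}$ estimate \cite[Chapter 12]{GT}, $\psi_0>0$ and $y=(\psi_1,\psi_2)/\psi_0$ is a $C^1\cap W^{2,2}$ change of variables from a neighborhood of the origin onto a disc. For smooth $\eta$,
\[
L\big(\psi_0\,\eta(y)\big)=\psi_0\tr\big(\tilde A\,D^2\eta(y)\big),\qquad\tilde A=Dy\,A\,Dy^T.
\]
So, in the variables $y$, the field $S=m\psi_0|\det Dy|^{-1}\tilde A\in L^2$ satisfies $\sum\partial_{ij}S_{ij}=0$. This is the Saint-Venant compatibility condition for the cofactor matrix of $S$. Hence there is $f\in W^{1,2}$, with values in $\R^2$, such that the symmetric part of $Df$ is $\operatorname{cof}S$ \cite{Cia}. With $\omega=\frac12(\partial_1f_2-\partial_2f_1)$, the uniform ellipticity of $\tilde A$ gives
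\[
\det Df=\det S+\omega^2\ge c|Df|^2.
\]
So every such $f$ is quasiregular.

If $m=0$ in a smaller disc, then $f$ is an infinitesimal rigid motion there. Subtracting this motion, we may assume that $f=0$ in that disc. A quasiregular map that vanishes on an open set vanishes identically. So $S=0$, and therefore $m=0$.
\end{proof}

\end{document}
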